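# Sharp quantitative stability of multiperiod martingale optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly martingale optimal transport on the line can depend on its marginals, for any number of periods. Suppose a process is a martingale up to an error $\varepsilon$ and matches prescribed call prices up to $\varepsilon$. We show that it can be corrected, without anticipation, to an exact martingale with exactly the prescribed marginals. Each marginal $\mu$ contributes at most a universal constant times $\inf_N\{e_N(\mu)+N\varepsilon\}$ to the correction, where $e_N$ is the $N$-point quantization error. This modulus is optimal for every $\mu$, and it is $O(\sqrt\varepsilon)$ if $\mu$ has a moment of any order $p>1$. No irreducibility, density or support assumption is needed. We deduce convergence rates for multiperiod numerical schemes and for vanishing bid–ask spreads, and we show that the minimax rate for estimating the value from $m$ samples is $m^{-1/4}$.

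## 1. Introduction

All measures on $\mathbb R$ below are probability measures with finite first moment, unless stated otherwise. Let $\boldsymbol\mu=(\mu_0,\dots,\mu_n)$ be increasing in the convex order $\le_c$. By Strassen's theorem [17], the set $\mathcal M(\boldsymbol\mu)$ of martingale laws with these marginals is nonempty. The martingale optimal transport problem with payoff $c$ is
$$V(\boldsymbol\mu)=\sup_{P\in\mathcal M(\boldsymbol\mu)}\int c\,dP .$$
In applications the marginals are observed with error, discretized or sampled. The quantitative stability problem asks how much this changes $V(\boldsymbol\mu)$ and $\mathcal M(\boldsymbol\mu)$.

### Previous results

*Continuity.* For $n=1$, continuity of $V$ was proved by Backhoff-Veraguas and Pammer [1] and by Wiesel [18]. Beiglböck, Jourdain, Margheriti and Pammer [3] approximated every one-period martingale coupling in the adapted topology, and Jourdain and Pammer [12] allowed an additional information variable. These theorems give no rate. Wiesel also showed that a coupling with martingale bias $\varepsilon$ is within $K(\eta)\varepsilon+\eta$ of a martingale coupling, for every $\eta>0$ and some constant $K(\eta)$. For marginals on $\mathbb R^2$, continuity fails [7].

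*Rates.* The known rates concern one period.

- Juillet [13] proved Lipschitz stability of the left-curtain coupling.
- Jourdain and Margheriti [10] found a martingale coupling of $\mu\le_c\nu$ with mean displacement at most $2W_1(\mu,\nu)$. Jourdain and Pagès [11] approximated martingale couplings by martingale couplings of quantized marginals.
- Guo and Obłój [9] proved convergence of a relaxed scheme for every $n$. They obtained a rate for $n=1$ and Lipschitz payoffs with bounded $\partial_{yy}c$. It is linear for compact supports, so mollification gives a square-root rate for Lipschitz payoffs in that case.
- Liang, Nutz, Sheng and Tissot-Daguette [14] proved convergence as bid–ask spreads vanish, with rates for a single maturity.
- Mattesini and Wiesel [15] obtained the exponent $(1-1/p)/2$ under a $p$-th moment bound, for $n=1$ in higher dimensions. They assume a martingale coupling whose density with respect to the product of the marginals is bounded above and away from zero.

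To our knowledge, no rate for general marginals was known when $n\ge2$, and the optimal modulus for general marginals was unknown even when $n=1$. We settle both questions on the line.

### New results

Write $\mu(f)=\int f\,d\mu$ and $C_\mu(k)=\int(x-k)^+\mu(dx)$. We measure perturbations by the uniform distance between call prices,
$$d(\mu,\nu)=\sup_k|C_\mu(k)-C_\nu(k)|\le W_1(\mu,\nu).$$
Our upper bounds therefore also cover perturbations in the Wasserstein distance $W_1$.

For a finite nonempty set $S\subset\mathbb R$, let $r_S(x)=\operatorname{dist}(x,S)$, and let $e_N(\mu)=\inf_{|S|\le N}\mu(r_S)$. Define
$$\omega_\mu(\varepsilon)=\inf_{N\ge1}\{e_N(\mu)+N\varepsilon\}=\inf_S\{\mu(r_S)+|S|\varepsilon\},\qquad \Theta_{\boldsymbol\mu}(\varepsilon)=\sum_{t=0}^n\omega_{\mu_t}(\varepsilon).$$

Let $X=(X_t)_{t=0}^n$ be an integrable process adapted to a filtration $(\mathcal F_t)$. Call $X$ **$\varepsilon$-calibrated to $\boldsymbol\mu$** if
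$$d(\operatorname{Law}X_t,\mu_t)\le\varepsilon\quad(0\le t\le n),\qquad E\big|E[X_t\mid\mathcal F_{t-1}]-X_{t-1}\big|\le\varepsilon\quad(1\le t\le n).\tag{1}$$
Extend the probability space by independent uniform variables $U_0,\dots,U_n$, independent of $\mathcal F_n$. Put $\bar{\mathcal F}_t=\mathcal F_t\vee\sigma(U_0,\dots,U_t)$.

**Theorem 1.** *Let $\boldsymbol\mu$ be in convex order and let $X$ be $\varepsilon$-calibrated to $\boldsymbol\mu$. There is an $(\bar{\mathcal F}_t)$-martingale $Y$ with $Y_t\sim\mu_t$ and*
$$E|X_t-Y_t|\le31\sum_{s=0}^t\omega_{\mu_s}(\varepsilon),\qquad 0\le t\le n .$$

This coupling of $(X,(\mathcal F_t))$ and $(Y,(\bar{\mathcal F}_t))$ is bicausal. Hence the theorem also bounds their adapted Wasserstein distance as filtered processes, in the sense of [2].

From now on, payoffs satisfy $|c(x)-c(y)|\le\sum_tL_t|x_t-y_t|$, and $L=\sum_tL_t$.

**Corollary 2.** *Let $\boldsymbol\mu$ and $\boldsymbol\nu$ be in convex order, with $d(\mu_t,\nu_t)\le\varepsilon$ for all $t$. Then*
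$$|V(\boldsymbol\mu)-V(\boldsymbol\nu)|\le155\,L\,\Theta_{\boldsymbol\mu}(\varepsilon).$$
*The Hausdorff distance between $\mathcal M(\boldsymbol\mu)$ and $\mathcal M(\boldsymbol\nu)$, in $W_1$ for the $\ell^1$ norm, is at most $155(n+1)\Theta_{\boldsymbol\mu}(\varepsilon)$. If $\mu_n(|x|^p)\le R^p$ for some $p>1$, then*
$$\Theta_{\boldsymbol\mu}(\varepsilon)\le(n+1)\Big(\varepsilon+4\sqrt{\tfrac p{p-1}R\,\varepsilon}\Big).\tag{2}$$

The Hölder exponent $1/2$ thus depends on neither $n$ nor $p$. The modulus $\omega_\mu$ cannot be improved for any $\mu$:

**Theorem 3.** *For every $\mu$ and every $\varepsilon>0$ there is a martingale $(X_0,X_1)$ with*
$$X_0\sim\mu,\qquad W_1(\operatorname{Law}X_1,\mu)\le\varepsilon,\qquad E|X_1-X_0|\ge\tfrac15\,\omega_\mu(\varepsilon).$$

Indeed, take $c=|x_n-x_{n-1}|$, so that $V(\mu,\dots,\mu)=0$. The modulus of continuity of $V$ at $(\mu,\dots,\mu)$ then lies between $\omega_\mu/5$ and $310(n+1)\omega_\mu$, for both $d$ and $W_1$. This is worst-case sharpness: other vectors of marginals may be more stable. Section 5 also shows that the sum over dates in Theorem 1 is necessary. Applications are in Section 6.

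### Method

Our proof resembles in two respects the work of Nutz, Stebegg and Tan [16], which does not consider stability.

First, they build multiperiod transports by passing labelled mass through the marginals one date at a time, using the shadows of Beiglböck and Juillet [4]. We proceed in the same order, with the whole past as the label. Iterating a square-root estimate would give only the exponent $2^{-n}$. We avoid this loss by proving a one-step inequality in which the inherited error has coefficient exactly one.

Second, following [6], they isolate the noncompact part of a dual potential as a *concave moderator*, whose cost has a sign by the convex order. A related normalization appears in [5]. Our proof has an analogous term, which can be described by shadows on the dual side. From the curvature measure of the potential we retain a piece of mass four around each point of a quantizer $S$. The remainder can be discarded at a cost controlled by the quantization error.

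## 2. The modulus

The function $\omega_\mu$ is concave and nondecreasing. Since $e_N(\mu)\to0$, it is continuous on $[0,\infty)$ and vanishes at $0$. Directly from the definition,
$$\varepsilon\le\omega_\mu(\varepsilon),\qquad \omega_\mu(\lambda\varepsilon)\le\lambda\,\omega_\mu(\varepsilon)\ \ (\lambda\ge1),\qquad|\omega_\mu(\varepsilon)-\omega_\nu(\varepsilon)|\le W_1(\mu,\nu).\tag{3}$$

**Lemma 4.**

(a) *If $d(\mu,\nu)\le\varepsilon$, then $W_1(\mu,\nu)\le4\omega_\mu(\varepsilon)$.*

(b) *If $\mu(|x|^p)\le R^p$ with $p>1$, and $p'=p/(p-1)$, then $\omega_\mu(\varepsilon)\le\varepsilon+4\sqrt{p'R\varepsilon}$.*

*Proof.* (a) Let $Q_\mu,Q_\nu$ be the quantile functions. For $0<u<1$,
$$\int_u^1Q_\mu=\min_k\{C_\mu(k)+(1-u)k\},$$
and likewise for $\nu$. So the integral of $Q_\mu-Q_\nu$ over any interval is at most $2\varepsilon$ in absolute value.

Fix $S$, and let $q(u)$ be the point of $S$ nearest to $Q_\mu(u)$, with ties broken to the left. Then $q$ is a step function with at most $|S|$ steps, and $Q_\nu-q$ is monotone on each step. Thus $|Q_\nu-q|=\sigma\cdot(Q_\nu-q)$ for a $\{\pm1\}$-valued step function $\sigma$ with at most $2|S|$ steps. Hence
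$$\int_0^1|Q_\nu-q|=\int_0^1\sigma\,(Q_\nu-Q_\mu)+\int_0^1\sigma\,(Q_\mu-q)\le4|S|\varepsilon+\mu(r_S).$$
Therefore $W_1(\mu,\nu)\le4|S|\varepsilon+2\mu(r_S)$. Take the infimum over $S$.

(b) This is a form of Pierce's quantization bound; see [8]. By scaling, assume $R=1$. The function $g(x)=\int_0^x(1\vee|y|)^{-p}dy$ satisfies $|g|<p'$. For $\eta>0$, the set $S=g^{-1}(\eta\mathbb Z)$ therefore has at most $1+2p'/\eta$ points.

Given $x$, let $s$ be the point of $S$ between $0$ and $x$ that is closest to $x$. Then $|g(x)-g(s)|<\eta$, so $r_S(x)\le\eta(1\vee|x|)^p$. Thus $\omega_\mu(\varepsilon)\le2\eta+\varepsilon+2p'\varepsilon/\eta$. Optimize over $\eta$. ∎

## 3. The one-step inequality

**Theorem 5.** *Let $\mathcal G$ be a sub-$\sigma$-field of a probability space. Let $X,Z$ be integrable, with $Z$ measurable for $\mathcal G$, and put $M=E[X\mid\mathcal G]$. Denote the laws by*
$$M\sim\alpha',\qquad X\sim\beta',\qquad Z\sim\alpha .$$
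*Let $\beta$ satisfy $\alpha\le_c\beta$, and set*
$$\delta=\sup_k\big\{(C_{\beta'}-C_{\alpha'})(k)-(C_\beta-C_\alpha)(k)\big\}\ge0 .$$
*Let $U$ be uniform and independent of $\mathcal G\vee\sigma(X)$. Then there is a $\mathcal G\vee\sigma(X,U)$-measurable $Y\sim\beta$ with $E[Y\mid\mathcal G]=Z$ and*
$$E|X-Y|\le E|M-Z|+2W_1(\beta,\beta')+2\omega_{\alpha'}(2\delta).\tag{4}$$

When $X=M=Z$, we have $\delta=0$, and (4) reduces to the inequality of Jourdain and Margheriti [10] with the same constant.

### 3.1. Proof in the finite case

Assume that the probability space consists of finitely many points $i$ of positive probability, and that $\beta$ has finite support. Fix a finite nonempty set $S$. Choose a compact interval $I$ whose interior contains $S$, the support of $\beta$, and all values of $X$, $M$ and $Z$.

Minimizing $E|X-Y|$ over joint laws of $(i,Y)$ with $Y\sim\beta$ and $E[Y\mid\mathcal G]=Z$ is a finite linear program. It is feasible by Strassen's theorem. By duality, its value is the maximum of
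$$E[a+hZ]-\beta(\psi)\tag{5}$$
over random variables $a$, $\mathcal G$-measurable random variables $h$, and functions $\psi$ such that
$$f_i(y):=a_i+h_iy-|X_i-y|\le\psi(y)$$
for all $i$ and all $y\in\operatorname{supp}\beta$. We may take $\psi=\max_if_i$ on all of $I$. It suffices to bound (5) by
$$E|M-Z|+2W_1(\beta,\beta')+2\alpha'(r_S)+4|S|\delta.\tag{6}$$

Let $\varphi$ be the convex envelope of $\psi$ on $I$. Both functions are continuous and piecewise affine. Put $\psi^*(p)=\max_{y\in I}\{py-\psi(y)\}$, and let $T(p)$ be the smallest maximizer. Then $T$ is nondecreasing, equals $\min I$ for very negative $p$, and equals $\max I$ for large $p$. Moreover,
$$\psi^*(v)-\psi^*(u)=\int_u^vT(p)\,dp,\qquad \varphi(x)=\max_p\{px-\psi^*(p)\}\quad(x\in I).$$
Since $x-T(p)$ is nonincreasing in $p$, we have for $u<v$
$$\max_{u\le p\le v}\{px-\psi^*(p)\}=ux-\psi^*(u)+\int_u^v(x-T(p))^+dp.\tag{7}$$

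**Step 1: $\psi-\varphi$ is $2$-Lipschitz.** Let $(l,r)$ be a component of $\{\psi>\varphi\}$. On $[l,r]$ the function $\varphi$ is affine, say with slope $\sigma$, and it agrees with $\psi$ at $l$ and $r$.

Suppose $f_i(y)=\psi(y)$ for some $y\in(l,r)$. Then $f_i-\varphi$ is positive at $y$ and nonpositive at $l$ and $r$. Its slopes are $h_i-\sigma\pm1$, so $|h_i-\sigma|<1$. Hence every slope of $\psi-\varphi$ on $(l,r)$ lies in $[-2,2]$. Outside these components, $\psi-\varphi$ vanishes.

**Step 2: each atom of $\mathcal G$ uses only a window of slopes of length two.** Define
$$\varphi_h(x)=\max_{|p-h|\le1}\{px-\psi^*(p)\}.$$
We claim that, pointwise,
$$a+hX\le(\psi-\varphi)(X)+\varphi_h(X).\tag{8}$$
There are three cases.

- If $T(h-1)\le X\le T(h+1)$, then $\varphi_h(X)=\varphi(X)$, and (8) is the dual constraint at $y=X$.
- If $X>T(h+1)$, the constraint at $y=T(h+1)$ gives $a+hX\le(h+1)X-\psi^*(h+1)\le\varphi_h(X)$.
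- If $X<T(h-1)$, the constraint at $y=T(h-1)$ gives $a+hX\le(h-1)X-\psi^*(h-1)\le\varphi_h(X)$.

Since $\psi\ge\varphi$, the claim follows. The definition of $\varphi_h$ also gives
$$\varphi_h(M)+h(Z-M)\le\varphi(Z)+|Z-M|.\tag{9}$$

Put $j(k)=E[(X-k)^+\mid\mathcal G]-(M-k)^+$. Since $h$ is $\mathcal G$-measurable, (7) yields
$$E[\varphi_h(X)\mid\mathcal G]-\varphi_h(M)=\int_{h-1}^{h+1}j(T(p))\,dp.$$
Now write $E[a+hZ]=E[a+hX]+E[h(Z-M)]$ and use (8) and (9). We obtain
$$E[a+hZ]\le\beta'(\psi-\varphi)+\alpha(\varphi)+E|Z-M|+E\int_{h-1}^{h+1}j(T(p))\,dp.\tag{10}$$

**Step 3: the random window can be moved into a fixed set.** For $s\in S$, let $p_s=\inf\{p:T(p)\ge s\}$. Define the deterministic set
$$A=\bigcup_{s\in S}[p_s-2,\,p_s+2],$$
which has Lebesgue measure at most $4|S|$. We claim that
$$\int_{h-1}^{h+1}j(T(p))\,dp\le\int_Aj(T(p))\,dp+2r_S(M).\tag{11}$$

Work on one atom of $\mathcal G$, and let $s\in S$ be nearest to $M$. We have
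$$j(k)=E[(k-X)^+\mid\mathcal G]\quad(k\le M),\qquad j(k)=E[(X-k)^+\mid\mathcal G]\quad(k\ge M).$$
So $j$ is nonnegative and $1$-Lipschitz, nondecreasing to the left of $M$, and nonincreasing to its right. Consequently,
$$j(k')\le j(k)+|M-s|\qquad\text{whenever $k$ lies between $s$ and $k'$.}\tag{12}$$

Let $\ell_-$ and $\ell_+$ be the lengths of the parts of $[h-1,h+1]$ to the left and right of $p_s$. Then $\ell_-+\ell_+=2$. Translate these parts towards $p_s$, onto $(p_s-\ell_-,p_s)$ and $(p_s,p_s+\ell_+)$ respectively.

The function $T$ is monotone, with $T\le s$ to the left of $p_s$ and $T\ge s$ to its right. By (12), each translation therefore lowers the integrand by at most $|M-s|$. The translated intervals are disjoint and contained in $A$, and $j\ge0$. This proves (11).

**Step 4: the remaining curvature has the favourable sign.** Let $D=C_\beta-C_\alpha$, which is nonnegative by the convex order. Choose $B$ so large that $[-B,B]$ contains $A$ and all slopes of $\varphi$. Since $\alpha$ and $\beta$ have the same mean, (7) gives
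$$\beta(\varphi)-\alpha(\varphi)=\int_{-B}^BD(T(p))\,dp\ge\int_AD(T(p))\,dp .$$
Also $E\,j(k)=C_{\beta'}(k)-C_{\alpha'}(k)\le D(k)+\delta$. Therefore
$$E\int_Aj(T(p))\,dp\le\beta(\varphi)-\alpha(\varphi)+4|S|\delta.$$
Combining this with (10) and (11),
$$E[a+hZ]-\beta(\psi)\le(\beta'-\beta)(\psi-\varphi)+E|Z-M|+2\alpha'(r_S)+4|S|\delta .$$
By Step 1, the first term on the right is at most $2W_1(\beta,\beta')$. This is (6), and the infimum over $S$ gives (4). ∎

*Remark.* In the interior of $I$, the curvature measure $\varphi''$ is the image of Lebesgue measure under $T$. Each interval $[p_s-2,p_s+2]$ selects the part of this image between two quantiles. Such a part is the shadow of an atom [4, Example 4.7]. The concave function $x\mapsto-\int_{[-B,B]\setminus A}(x-T(p))^+dp$ plays the role of the moderator in [16].

### 3.2. Proof in general

Let $\rho$ be a regular conditional law of $X$ given $\mathcal G$. The label $\zeta=(Z,\rho)$ is $\mathcal G$-measurable and takes values in a Polish space. Also $M=E[X\mid\zeta]$.

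It is enough to construct a joint law of $(\zeta,X,Y)$, extending that of $(\zeta,X)$, under which $Y\sim\beta$, $E[Y\mid\zeta]=Z$ and (4) hold. Indeed, conditional quantiles realize such a law as $Y=F(\zeta,X,U)$. Then
$$E[Y\mid\mathcal G]=\iint F(\zeta,x,u)\,du\,\rho(dx)$$
is a function of $\zeta$, so it equals $E[Y\mid\zeta]=Z$.

By Strassen's theorem there is a function $\tilde Y$ of $(Z,U)$ with $\tilde Y\sim\beta$ and $E[\tilde Y\mid\zeta]=Z$. Choose finite $\sigma$-fields $\mathcal G_m\subset\mathcal H_m$ with $\mathcal G_m\uparrow\sigma(\zeta)$ and $\mathcal H_m\uparrow\sigma(\zeta,X,\tilde Y)$. Put
$$X^m=E[X\mid\mathcal H_m],\quad M^m=E[X\mid\mathcal G_m],\quad Z^m=E[Z\mid\mathcal G_m],\quad\beta_m=\operatorname{Law}E[\tilde Y\mid\mathcal H_m].$$
Then $\operatorname{Law}Z^m\le_c\beta_m$. By martingale convergence, $(X^m,M^m,Z^m)\to(X,M,Z)$ in $L^1$ and $\beta_m\to\beta$ in $W_1$. By (3) and the continuity of $\omega_{\alpha'}$, the right side of (4) for these data converges to the right side for the original data.

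Using a further independent uniform variable, the finite case provides $Y^m\sim\beta_m$ with $E[Y^m\mid\mathcal G_m]=Z^m$ and the corresponding bound (4). The sequence $(Y^m)$ is uniformly integrable. Hence, for bounded continuous $f$,
$$E[f(\zeta)(Y^m-Z^m)]=E\big[(f(\zeta)-E[f(\zeta)\mid\mathcal G_m])(Y^m-Z^m)\big]\to0 .$$
The laws of $(\zeta,X,Y^m)$ are tight. By uniform integrability, every limit point has the three required properties. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Write $w_t=\omega_{\mu_t}(\varepsilon)\ge\varepsilon$. Lemma 4(a) gives $W_1(\operatorname{Law}X_t,\mu_t)\le4w_t$. In particular, there is a function $Y_0\sim\mu_0$ of $(X_0,U_0)$ with $E|X_0-Y_0|\le4w_0$.

Suppose $Y_{t-1}$ has been constructed. Apply Theorem 5 with
$$\mathcal G=\bar{\mathcal F}_{t-1},\qquad X=X_t,\qquad Z=Y_{t-1},\qquad\beta=\mu_t,\qquad U=U_t .$$
By independence of the uniform variables, $M=E[X_t\mid\mathcal F_{t-1}]$. So $E|M-X_{t-1}|\le\varepsilon$, and it follows that
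$$\delta\le d(\beta',\mu_t)+d(\alpha',\mu_{t-1})\le3\varepsilon,\qquad W_1(\alpha',\mu_{t-1})\le5w_{t-1}.$$
By (3), $\omega_{\alpha'}(2\delta)\le6w_{t-1}+5w_{t-1}=11w_{t-1}$. We obtain an $\bar{\mathcal F}_t$-measurable $Y_t\sim\mu_t$ with $E[Y_t\mid\bar{\mathcal F}_{t-1}]=Y_{t-1}$ and
$$E|X_t-Y_t|\le E|X_{t-1}-Y_{t-1}|+\varepsilon+8w_t+22w_{t-1}.$$
Use $\varepsilon\le w_{t-1}$ and sum over $t$. ∎

*Proof of Corollary 2.* The law of $Y$ belongs to $\mathcal M(\boldsymbol\mu)$. Thus every process $X$ that is $\varepsilon$-calibrated to $\boldsymbol\mu$ satisfies
$$E\,c(X)\le V(\boldsymbol\mu)+31L\,\Theta_{\boldsymbol\mu}(\varepsilon),\tag{13}$$
and its law is within $31(n+1)\Theta_{\boldsymbol\mu}(\varepsilon)$ of $\mathcal M(\boldsymbol\mu)$. This applies to every martingale with marginals $\boldsymbol\nu$.

Now exchange $\boldsymbol\mu$ and $\boldsymbol\nu$. By (3) and Lemma 4(a), $\Theta_{\boldsymbol\nu}(\varepsilon)\le5\Theta_{\boldsymbol\mu}(\varepsilon)$, which gives the constant $155$. Finally, (2) follows from Lemma 4(b), because $\mu_t(|x|^p)\le\mu_n(|x|^p)$. ∎

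Since the filtration in Theorem 1 is arbitrary, two extensions follow at once.

*Several assets.* Suppose $X$ is vector-valued and the marginals of each coordinate are prescribed. Apply Theorem 1 to each coordinate in the common filtration, with independent families of uniform variables. The corrected coordinates are martingales in the jointly enlarged filtration. So Corollary 2 holds for any number of assets, with the errors summed over the assets. This is consistent with [7], where the joint law at each date is prescribed.

*American payoffs.* Replace $V$ by the supremum of $E\,c_\tau(X_0,\dots,X_\tau)$ over all filtered martingale models with the given marginals and all stopping times $\tau$. Assume the $c_t$ share the Lipschitz constants $L_0,\dots,L_n$. Every $(\mathcal F_t)$-stopping time is an $(\bar{\mathcal F}_t)$-stopping time, so the value estimate holds unchanged.

## 5. Sharpness

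*Proof of Theorem 3.* We first find $X,X'\sim\mu$ such that
$$E\big|E[X'-X\mid X]\big|\le\varepsilon,\qquad E|X'-X|\ge\tfrac12\big(\omega_\mu(\varepsilon)-\varepsilon\big).\tag{14}$$
For the uniform law on $\{1,\dots,N\}$, a reflected random walk of this kind appears in [18].

Suppose first that $\mu$ has finite support. Maximize $E|X'-X|$ subject to $X,X'\sim\mu$ and the first condition in (14). By linear programming duality, the maximum equals $\mu(f+g)+\varepsilon\|h\|_\infty$ for some functions satisfying
$$|y-x|\le f(x)+g(y)+h(x)(y-x)\qquad(x,y\in\operatorname{supp}\mu).$$
Taking $y=x$ shows that $\ell:=f+g\ge0$. For $x<y$, adding the constraints at $(x,y)$ and $(y,x)$ gives
$$2(y-x)\le\ell(x)+\ell(y)+(h(x)-h(y))(y-x).$$

Put $J_x=[x-\ell(x),x+\ell(x)]$. If $x<y$ and $J_x\cap J_y=\emptyset$, the last inequality forces $h(x)-h(y)>1$. So the largest number $K$ of pairwise disjoint intervals $J_x$ satisfies $K-1\le2\|h\|_\infty$.

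There is a set $S$ of at most $K$ points meeting every $J_x$. To construct it, select the leftmost right endpoint, discard the intervals containing it, and repeat. Then $r_S\le\ell$ on the support of $\mu$. The maximum is therefore at least
$$\mu(r_S)+\tfrac12(|S|-1)\varepsilon\ge\tfrac12\big(\omega_\mu(\varepsilon)-\varepsilon\big),$$
which proves (14).

For general $\mu$, approximate it in $W_1$ by finitely supported measures, and take a $W_1$-limit point of the couplings just constructed. The first condition in (14) says that $E[h(X)(X'-X)]\le\varepsilon$ for all continuous $h$ with $|h|\le1$, so it passes to the limit. The second passes to the limit by (3).

Now put $X_0=X$ and $X_1=X'-E[X'-X\mid X]$. This is a martingale with $W_1(\operatorname{Law}X_1,\mu)\le\varepsilon$ and
$$E|X_1-X_0|\ge\tfrac12\big(\omega_\mu(\varepsilon)-3\varepsilon\big).$$
If $\omega_\mu(\varepsilon)\ge5\varepsilon$, the right side is at least $\omega_\mu(\varepsilon)/5$. Otherwise take $X_1=X_0\pm\varepsilon$, with an independent symmetric sign. ∎

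**The exponent $1/2$ is optimal.** For the uniform law on $[0,1]$, we have $e_N=1/(4N)$, so $\omega_\mu(\varepsilon)\ge\sqrt\varepsilon$.

**A first moment alone gives no Hölder rate.** Let $\mu$ put mass $j^{-2}4^{-j}$ at $4^j$ for $j\ge1$, and the remaining mass at $0$. More generally, replace $j^{-2}$ by any decreasing summable sequence $b_j\in(0,1]$. The intervals of radius $4^j/2$ about the points $4^j$ are disjoint, so $e_N(\mu)\ge\frac12\sum_{j>N}b_j$. If $b_j$ is of order $1/(j\log^2j)$, then $\omega_\mu(\varepsilon)$ is at least of order $1/\log(1/\varepsilon)$.

**The sum over dates in Theorem 1 is necessary.** Let $n=2m$. Let $\tau$ be uniform on $\{1,\dots,m\}$, and let $\xi$ be an independent symmetric sign. Put
$$X_t=\xi\,\mathbf 1_{\{t\ge2\tau-1\}},\qquad\mu_t=\operatorname{Law}\big(\xi\,\mathbf 1_{\{t\ge2\tau\}}\big).$$
In its natural filtration, $X$ is a martingale that is $\varepsilon$-calibrated to $\boldsymbol\mu$ with $\varepsilon=1/m$. Also $\omega_{\mu_t}(\varepsilon)\le3/m$.

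Since $\mu_{2j-1}=\mu_{2j-2}$, any $(\bar{\mathcal F}_t)$-martingale $Y$ with marginals $\boldsymbol\mu$ moves only at even times. The process $X$ moves only at odd times. Hence $E[X_nY_n]=0$. Both variables take values in $\{\pm1\}$, so
$$E|X_n-Y_n|=1\ge\tfrac19\,\Theta_{\boldsymbol\mu}(\varepsilon).$$

## 6. Applications

### 6.1. Martingale rearrangement

The following makes Wiesel's estimate [18] explicit. By (14), its modulus is optimal up to a constant and an additive term of order $\varepsilon$.

**Corollary 6.** *Let $\mu\le_c\nu$, and let $\pi=\mu(dx)\pi_x(dy)$ be a coupling of them with $\int|\int y\,\pi_x(dy)-x|\,\mu(dx)\le\varepsilon$. There is $\pi'\in\mathcal M(\mu,\nu)$ with*
$$\int W_1(\pi_x,\pi'_x)\,\mu(dx)\le7\omega_\mu(\varepsilon).$$

*Proof.* Apply Theorem 5 with $(Z,X)\sim\pi$, $\mathcal G=\sigma(Z)$ and $\beta=\nu$. Each of $E|M-Z|$, $W_1(\alpha',\mu)$ and $\delta$ is at most $\varepsilon$. By (3), the right side of (4) is at most $3\varepsilon+4\omega_\mu(\varepsilon)$. ∎

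### 6.2. Relaxed schemes, bid–ask spreads and discretization

Guo and Obłój [9] approximate $V(\boldsymbol\mu)$ by $V_\varepsilon(\boldsymbol\nu)$. This is the supremum of $E\,c(X)$ over couplings of $\boldsymbol\nu$ that satisfy the second condition in (1) in their natural filtration. The vector $\boldsymbol\nu$ need not be in convex order.

**Corollary 7.** *Let $\boldsymbol\mu$ be in convex order, with $n$ arbitrary.*

(a) *If $\sum_tW_1(\mu_t,\nu_t)\le\varepsilon$, then*
$$-L\varepsilon\le V_\varepsilon(\boldsymbol\nu)-V(\boldsymbol\mu)\le31L\,\Theta_{\boldsymbol\mu}(\varepsilon).$$

(b) *Suppose $\mu^b_t\le_c\mu_t\le_c\mu^a_t$ and $d(\mu_t^b,\mu_t^a)\le\varepsilon$ for all $t$. As in [14], let $V^{b,a}$ be the supremum of $E\,c(X)$ over martingales with $\mu_t^b\le_c\operatorname{Law}X_t\le_c\mu^a_t$. Then*
$$0\le V^{b,a}-V(\boldsymbol\mu)\le31L\,\Theta_{\boldsymbol\mu}(\varepsilon).$$

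(c) *Suppose all $\mu_t$ are supported in $[0,R]$. For every $N\ge1$ there is an explicit vector $\boldsymbol\mu^N$ in convex order, supported on a grid of at most $(n+2)N$ points and independent of $c$, such that*
$$|V(\boldsymbol\mu^N)-V(\boldsymbol\mu)|\le24(n+1)LR/N .$$

*Proof.* Part (b) and the upper bound in (a) follow from (13).

For the lower bound in (a), we argue as in [9]. Take a martingale $Y$ with marginals $\boldsymbol\mu$. Let $X_t\sim\nu_t$ be a function of $(Y_t,U_t)$ with $E|X_t-Y_t|=W_1(\mu_t,\nu_t)$. The bias of $X$ at each step is at most $\varepsilon$ in the enlarged filtration, and hence also in its own. Moreover $E\,c(X)\ge E\,c(Y)-L\varepsilon$.

For (c), use the grid consisting of the points $jR/N$ for $0\le j\le N$, and the quantiles $Q_{\mu_t}(j/N)$ for $1\le j<N$ and all $t$. Define $\mu_t^N$ by interpolating $C_{\mu_t}$ linearly between grid points. This preserves the means and the convex order.

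Each open cell $(l,r)$ has length at most $R/N$ and $\mu_t$-mass at most $1/N$. The interpolation error there is at most
$$\tfrac14(r-l)\,\mu_t((l,r))\le\varepsilon:=\frac R{4N^2}.$$
Every law on $[0,R]$ has $e_N\le R/(2N)$, and therefore $\omega(\varepsilon)\le3R/(4N)$. Apply (13) in both directions. ∎

The order $1/N$ in (c) is optimal over the class of Lipschitz payoffs. To see this, take $\mu_0$ uniform and let $c$ be the distance from $x_0$ to the grid. Obtaining this order relies on measuring perturbations by call prices. Using only the $W_1$ error of the marginals would give $N^{-1/2}$.

### 6.3. The minimax estimation rate

Zhou, Blanchet and Glynn [19] studied the sample complexity of a relaxed problem with fixed tolerance. We determine the rate for the exact problem.

Let $n\ge1$, and let $\mathcal K$ be the class of vectors in convex order with $\mu_n(x^2)\le2$. We observe $m$ samples from each $\mu_t$, all independent.

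**Corollary 8.** *For every payoff $c$ there is an estimator $\hat V$ with*
$$\sup_{\boldsymbol\mu\in\mathcal K}E|\hat V-V(\boldsymbol\mu)|\le K_nL\,m^{-1/4},$$
*where $K_n$ depends only on $n$. For $c=|x_n-x_{n-1}|$, every estimator has worst-case expected error at least $\frac14m^{-1/4}$.*

*Proof.* *Upper bound.* Let $\hat\mu_t$ be the empirical measure of the sample $x_1,\dots,x_m$ from $\mu_t$. By convexity,
$$(x-k)^+-(-k)^+=x\lambda_k(x)$$
for a nondecreasing function $\lambda_k:\mathbb R\to[0,1]$. Symmetrization with independent signs $\sigma_i$ gives
$$E\,d(\hat\mu_t,\mu_t)\le\frac2mE\sup_k\Big|\sum_i\sigma_ix_i\lambda_k(x_i)\Big|.$$

Condition on the sample and arrange it in decreasing order. Summation by parts bounds the supremum by $\max_j|\sum_{i\le j}\sigma_ix_i|$. By Doob's inequality, its conditional expectation is at most $2(\sum_ix_i^2)^{1/2}$. Hence $E\,d(\hat\mu_t,\mu_t)\le4\sqrt{2/m}$.

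Put $\Delta(\boldsymbol\mu,\boldsymbol\nu)=\max_td(\mu_t,\nu_t)$. Since $d\le W_1$, there is a $\Delta$-dense sequence in $\mathcal K$. Let $\tilde{\boldsymbol\mu}$ be its first member whose distance to $\hat{\boldsymbol\mu}$ is within $m^{-1/2}$ of the infimum. Then
$$\Delta(\tilde{\boldsymbol\mu},\boldsymbol\mu)\le2\Delta(\hat{\boldsymbol\mu},\boldsymbol\mu)+m^{-1/2}.$$
Set $\hat V=V(\tilde{\boldsymbol\mu})$. Corollary 2 with $p=2$ and Jensen's inequality give the upper bound.

*Lower bound.* Let $\eta=m^{-1/2}$. Compare the vector whose marginals are all $N(0,1)$ with the vector whose last marginal is changed to $N(0,1+\eta)$. Both belong to $\mathcal K$. Their values are $0$ and at least $\sqrt{2\eta/\pi}$, respectively.

The relative entropy of the second sample law with respect to the first is $\frac m2(\eta-\log(1+\eta))\le\frac14$. By Pinsker's inequality, their total variation distance is at most $8^{-1/2}$. Le Cam's two-point bound shows that one of the two expected errors is at least
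$$\tfrac12\big(1-8^{-1/2}\big)\sqrt{2\eta/\pi}\ge\tfrac14m^{-1/4}.\qquad∎$$
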